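\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ze}{\zeta}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title[Ergodicity of time-reversed perpetuities]{Total Variation Ergodicity of Time-Reversed Continuous-Time Perpetuities}
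\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kardaras and Robertson showed that the joint law of a continuous-time perpetuity and its ergodic factor is the weak limit of empirical laws along one path of a time-reversed diffusion. We determine when this diffusion is ergodic in total variation. For a Borel cash flow rate, assuming only that the perpetuity converges, there are exactly two possibilities. Either the perpetuity is a function of the initial factor value, which we characterize explicitly, or the joint law has a density and the reversed process converges to it in total variation. The result extends to cash flows with diffusive terms and jumps of finite variation, where one further, topological, obstruction appears. With a non-negative short rate and a fractional moment, the reversed process mixes at the same exponential or polynomial rate as the factor, which yields a Donsker theorem for the single-path estimator.
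\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Discussion}
A continuous-time perpetuity is the present value
\[
X_0:=\int_0^\infty D_t\,dF_t
\]
of a payment stream $F$ under a discount factor $D$. Following Kardaras and Robertson \cite{KR}, we let both depend on a stationary ergodic factor $Z$ with invariant density $p$:
\begin{equation}\label{eq:model}
\begin{split}
dZ_t&=m(Z_t)\,dt+\sigma(Z_t)\,dW_t,\\
dD_t&=-D_t\big(a(Z_t)\,dt+\theta(Z_t)\cdot\sigma(Z_t)\,dW_t+\eta(Z_t)\cdot dB_t\big),\qquad D_0=1,\\
dF_t&=f(Z_t)\,dt+\phi(Z_t)\cdot\sigma(Z_t)\,dW_t+\psi(Z_t)\cdot dB_t+dJ_t,\qquad dJ_t=\int_\R j(Z_t,e)\,N(dt,de).
\end{split}
\end{equation}
Here $W$ and $B$ are Brownian motions of dimensions $d$ and $k$, $N$ is a Poisson random measure with Lebesgue intensity, and the three are independent. The setting of \cite{KR} is $dF_t=f(Z_t)\,dt$, which we call the \emph{rate model}.

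The main result of that paper is \cite[Theorem 2.4]{KR} (we use the numbering of the arXiv version). It assumes that $f\ge0$ is $p$-integrable and that $D$ satisfies a condition forcing exponential decay. It states that the empirical laws of a time-reversed process $(\ze,\chi)$ converge weakly, almost surely, to the law $\pi$ of $(Z_0,X_0)$. A density for $\pi$, and ergodicity in the usual Markov sense, are obtained only when $f$ is smooth and $\eta$ vanishes nowhere \cite[Theorem 2.1, Proposition 8.2]{KR}. This leaves out ordinary discounting by a short rate. The conclusion of \cite{KR} asks for more general cash flows and for rates of convergence.

We assume only that $X_0$ is well defined. In the rate model we prove that, unless $X_0$ is a function of $Z_0$, the law $\pi$ has a density and $(\ze,\chi)$ converges to it in total variation. The functions $a$ and $f$ need only be Borel, and $\eta$ may vanish. The exceptional case is described explicitly; for $\theta=0$ and $\eta=0$ it means that $f$ is a constant multiple of $a$. The same dichotomy holds for \eqref{eq:model} on simply connected state spaces, and we show that it can fail on others. We also decide when the empirical law of $\chi$ converges in total variation, and we obtain sharp mixing rates.

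The difficulty is that the generator of $(\ze,\chi)$ is degenerate and has measurable drift, so that Lie brackets with the drift are unavailable. We adjoin a clock to $\chi$ and view the dynamics as a random motion of the plane. Coupling a path of duration $2\delta$ with one of duration $\delta$ shows that the resolvent produces functions which are regular along one direction of this plane. The same holds for its adjoint. Discounting makes the two directions transversal, and a div--curl argument then gains a fraction of a derivative.

\subsection*{Existing literature and connections}
Weak convergence for affine recursions with stationary coefficients goes back to Brandt \cite{Br}, and the proof of Theorem \ref{thm:main}(i) follows his idea. For L\'evy drivers, continuity of the law of $X_0$ is studied in \cite{BLM}, and ergodicity of the associated generalized Ornstein--Uhlenbeck process in \cite{Ke}. For factors with countably many states, convergence and stationarity are characterized in \cite{AB,BS1,BS2}; our notion of degeneracy corresponds to the one in \cite{AB}. Tails for finite-state factors are treated in \cite{AlB}. Smooth systems driven by a diffusion are studied by control-theoretic methods in \cite{AK}. Geometric ergodicity of discrete-time systems with measurable coefficients and autoregressive noise is proved in \cite{GR}; there the noise enters through an invertible matrix. We know of no earlier result giving the dichotomy above for measurable coefficients.

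Several of our tools are borrowed. Measuring regularity along flows is due to H\"ormander \cite{Ho}. Lemma \ref{lem:divcurl} is a quantitative form of the div--curl lemma of Murat and Tartar \cite{Mu}. Couplings that control L\'evy areas appear in \cite{BCK}. The occupation density arguments are classical \cite{GH}, as is the regeneration method of Section \ref{sec:rates} \cite{MT}.

\subsection*{Structure}
Section \ref{sec:setup} lists the assumptions and Section \ref{sec:main} states the results. Section \ref{sec:example} gives a counterexample and Section \ref{sec:concl} concludes. The proofs follow. Section \ref{sec:dyn} treats time reversal, Section \ref{sec:smooth} the central smoothing estimate, Section \ref{sec:erg} ergodicity, and Section \ref{sec:rates} rates. The div--curl estimate is in the appendix.

\section{Problem Setup}\label{sec:setup}

\subsection{Well-posedness and ergodicity}
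The assumptions on $Z$ are those of \cite{KR}. For some $\gamma\in(0,1]$:
\begin{enumerate}
\item[(A1)] The state space $E\subseteq\R^d$ is the union of bounded domains $E_n$, $n\geq1$, with $C^{2,\gamma}$ boundaries and $\bar E_n\subset E_{n+1}$.
\item[(A2)] $m\in C^{1,\gamma}$, $\sigma$ is symmetric positive definite, and $c:=\sigma^2\in C^{2,\gamma}$.
\item[(A3)] The diffusion does not explode, is recurrent, and has a strictly positive invariant probability density $p\in C^{2,\gamma}$.
\end{enumerate}
Such a diffusion has a continuous positive transition density, and it converges to $p$ in total variation. We take $Z$ stationary and extend all processes to $t\in\R$. The time shift acting on $Z$ and on the increments of $B$ and $N$ is then mixing. For the other coefficients we assume:
\begin{enumerate}
\item[(A4)] $\theta,\eta,\phi,\psi$ are $C^2$, and $a,f,j$ are real Borel functions. With $\bar f:=|a|+|f|+\int_\R1\wedge|j(\cdot,e)|\,de$, we have $\int_0^t\bar f(Z_s)\,ds<\infty$ a.s.\ for all $t>0$.
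\end{enumerate}

\subsection{Finiteness of $X_0$}
Put $A_t:=\int_0^tD_s\,dF_s$. The last assumption is:
\begin{enumerate}
\item[(A5)] $F$ is not a.s.\ constant, and $X_0=\lim_{t\to\infty}A_t$ exists in $\R$ a.s.
\end{enumerate}
The hypotheses of \cite{KR} imply (A4) and (A5), by \cite[Lemma 1.3]{KR}.

\begin{ass}
Conditions (A1)--(A5) hold throughout.
\end{ass}

We write $\|\mu-\nu\|_\TV=\sup_H|\mu(H)-\nu(H)|$, and $\circ\,d$ for Stratonovich integration. Repeated indices are summed. A prime marks a second object, never a transpose or a derivative.

\section{Main Results}\label{sec:main}

\subsection{The distribution of $(Z_0,X_0)$}
Let $q:=\theta\cdot c\theta+|\eta|^2$. The Stratonovich drifts of the model are
\[
\tilde a:=a+\tfrac12q-m\cdot\theta-\tfrac12c^{il}\partial_i\theta_l,\qquad
\tilde f:=f+\tfrac12(\theta\cdot c\phi+\eta\cdot\psi)-m\cdot\phi-\tfrac12c^{il}\partial_i\phi_l .
\]
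Define the following functions on $E\times\R$, all affine in $x$:
\[
v_0:=\tilde f-\tilde ax,\qquad (h_1,\dots,h_{d+k}):=(x\theta-\phi,\ x\eta-\psi),\qquad \kappa_{il}:=H_ih_l-H_lh_i .
\]
Here $H_i:=\partial_i+h_i\partial_x$, with $\partial_i:=0$ for $i>d$. Let $\cV$ be the finite family consisting of $v_0$, of $v_0+h_i$ for $i>d$, and of $v_0+\kappa_{il}$ for $i<l$.

\begin{defn}
The model is \emph{degenerate} if $X_0=u(Z_0)$ a.s.\ for some Borel $u$. It is \emph{flat} if all members of $\cV$ vanish a.e. It is \emph{regular} if it is neither degenerate nor flat.
\end{defn}

Explicitly, flatness means that $\tilde a=\tilde f=0$ a.e., that $\eta=\psi=0$, and that $d\theta=0$ and $d\phi=\theta\wedge\phi$ when $\theta,\phi$ are read as one-forms.

\begin{thm}\label{thm:law}
\begin{enumerate}[(i)]
\item If the model is regular, then $\pi$ has a Lebesgue density.
\item The model is degenerate if and only if $j=0$ a.e.\ and some $u\in C^3(E)$ satisfies
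\begin{equation}\label{eq:deg}
\nabla u=u\theta-\phi,\qquad u\eta=\psi,\qquad \tilde f=\tilde au\ \text{ a.e.}
\end{equation}
\item The model is not flat if $E$ is simply connected. A rate model is never flat, and it is degenerate if and only if $\eta=0$, $\theta=\nabla\Theta$ and $f=K\tilde ae^\Theta$ a.e., for some function $\Theta$ and constant $K$.
\end{enumerate}
\end{thm}

\subsection{The distribution of $(Z_0,X_0)$ via time reversal}
Under $\QQ^z$, with expectation $\EE^z$, let $\ze$ be the diffusion started at $z$ with diffusion matrix $c$ and drift
\[
\mu:=c\nabla p/p+\operatorname{div}c-m .
\]
It satisfies (A3) with the same $p$ \cite[Proposition 7.1]{KR}. Let $\hat B$ and $\hat N$ be copies of $B$ and $N$, independent of each other and of $\ze$. Put $d\hat J_t=\int j(\ze_t,e)\hat N(dt,de)$ and $y_t:=(\ze_t-\ze_0,\hat B_t)$. For $x\in\R$, let $\chi^x$ solve the linear equation
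\begin{equation}\label{eq:chi}
d\chi^x_t=v_0(\ze_t,\chi^x_t)\,dt+h_i(\ze_t,\chi^x_t)\circ dy^i_t+d\hat J_t,\qquad\chi^x_0=x .
\end{equation}
Then $\chi^x_t=\Phi_t(x)=\Delta_tx+C_t$ with $\Delta_t>0$. In the rate model this is the process of \cite{KR}. It is defined for $z$ in the set $E_0$ of points from which $\int_0^t\bar f(\ze_s)\,ds<\infty$ a.s.\ for all $t$. The set $E_0$ has full measure, and it equals $E$ if $\bar f$ is locally bounded.

Let $P_t$ be the transition kernel of $(\ze,\chi)$ on $E_0\times\R$, and let
\[
\hat\pi^x_T:=\frac1T\int_0^T\delta_{(\ze_t,\chi^x_t)}\,dt .
\]
Let $I\subseteq E$ be the set on which $a,f,\theta,\eta,\phi,\psi$ all vanish.

\begin{thm}\label{thm:main}
Let $z\in E_0$.
\begin{enumerate}[(i)]
\item $\QQ^z$-a.s., $\hat\pi^x_T\to\pi$ weakly for all $x\in\R$.
\item Suppose that the model is regular. Then, for every $K>0$,
\begin{equation}\label{eq:tv}
\lim_{t\to\infty}\ \sup_{|x|<K}\|P_t((z,x),\cdot)-\pi\|_\TV=0 .
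\end{equation}
For every $x\in\R$ and bounded Borel $g$, we have $\int g\,d\hat\pi^x_T\to\int g\,d\pi$ $\QQ^z$-a.s. Moreover,
\begin{equation}\label{eq:emp}
\lim_{T\to\infty}\Big\|\frac1T\int_0^T\delta_{\chi^x_t}\,dt-\PP[X_0\in\cdot\,]\Big\|_\TV=\int_Ip\qquad\QQ^z\text{-a.s.}
\end{equation}
\item If the model is degenerate, or is flat with $j=0$ a.e., then $P_t((z,x),\cdot)\to\pi$ in total variation for at most countably many $x$.
\end{enumerate}
\end{thm}

Thus regularity is necessary and sufficient for \eqref{eq:tv} whenever $F$ is continuous or $E$ is simply connected. In a regular model, the empirical law of $\chi^x$ converges in total variation exactly when $I$ is a null set.

\subsection{Rates of convergence}
Let
\[
\beta(t):=\int\|P_t(\xi,\cdot)-\pi\|_\TV\,\pi(d\xi),
\]
and let $\beta_Z$ be the same quantity for $Z$, or equivalently for $\ze$. Clearly $\beta\ge\beta_Z$, so the reversed process cannot mix faster than the factor.

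\begin{thm}\label{thm:rates}
Suppose that the model is regular, that $a\ge0$, and that $\EE|A_1|^s<\infty$ for some $s>0$.
\begin{enumerate}[(i)]
\item $\beta$ decays exponentially if and only if $\beta_Z$ does.
\item For $\alpha\ge1$, $\int_0^\infty t^{\alpha-1}\beta(t)\,dt<\infty$ if and only if $\int_0^\infty t^{\alpha-1}\beta_Z(t)\,dt<\infty$.
\item Suppose that $\int_0^\infty\beta_Z(t)\,dt<\infty$. For every $(z,x)\in E_0\times\R$, the process
\[
\sqrt T\,(\hat\pi^x_T-\pi)\big((-\infty,\xi]\big),\qquad\xi\in\R^{d+1},
\]
converges in law in $\ell^\infty(\R^{d+1})$ under $\QQ^z$. The limit is a tight centered Gaussian process whose law does not depend on $(z,x)$. In particular, the Kolmogorov--Smirnov error is $O(T^{-1/2})$ in probability.
\end{enumerate}
\end{thm}

\begin{rem}
The assumptions of \cite{KR} include $a\ge0$ and $f\in L^1(p)$. Then $D$ is a supermartingale, so $\EE\sup_{t\geq0}D_t^{1/2}\le2$, and Cauchy--Schwarz gives $\EE|A_1|^{1/4}<\infty$. Hence Theorem \ref{thm:rates} covers every non-degenerate model of \cite{KR}.
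\end{rem}

\begin{rem}
For unknown $p$, it is proposed in \cite{KR} to run $Z$ from a fixed point $z$ on $[0,2T]$ and to reverse the second half of the path. Equation \eqref{eq:chi} does not involve $p$. In total variation, the reversed path is within $\|\PP[Z_T\in\cdot\mid Z_0=z]-p\|_\TV$ of the stationary $\ze$, and this tends to zero. So the almost sure limits in Theorem \ref{thm:main} hold in probability for this method, and Theorem \ref{thm:rates}(iii) holds unchanged.
\end{rem}

\section{An Example}\label{sec:example}

We construct a flat model with continuous $F$ which is not degenerate and for which $\pi$ has no density.

Let $E$ be the plane without the closed unit discs centered at $(\pm3,0)$, and let $c$ be the identity. Take a smooth positive density $p$ which is proportional to the squared distance to the discs near them, and Gaussian near infinity. Put $m=\nabla p/(2p)+b/p$, where $b\in C_c^\infty(E;\R^2)$ is divergence-free and circulates counterclockwise around the right disc. Then $p$ is invariant. The discs repel $Z$ as the origin repels a three-dimensional Bessel process, so (A1)--(A3) hold.

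Let $S_\pm=E\cap\{\pm z^1>3,\ |z^2|<1/2\}$ and $\omega_\pm=(0,\ell(z^2))\ind_{S_\pm}$, where $\ell\in C_c^\infty(-1/2,1/2)$ is a probability density. For $L\ge1$ take $\theta=L\omega_+$, $\phi=\omega_-$, $\eta=\psi=0$ and $j=0$. Choose $a,f$ so that $\tilde a=\tilde f=0$. The model is flat. By the ergodic theorem,
\[
\frac1t\int_0^t\omega_+(Z)\circ dZ\longrightarrow\int_E\omega_+\cdot b>0 .
\]
So $D$ decays exponentially. Since $f\in L^1(p)$ and $\phi$ is bounded, (A5) holds. A solution of \eqref{eq:deg} would be constant on the connected set $E\setminus(S_+\cup S_-)$, yet would change by one across $S_-$. So the model is not degenerate.

On $\{Z_0\notin S_+\cup S_-\}$ we have $X_0=\sum_{i\in\mathbb Z}K_ie^{-Li}$. Here $K_i$ is the net number of upward crossings of $S_-$ made while the net number of upward crossings of $S_+$ equals $i$. These integers do not depend on $L$. The number of crossings per unit time has finite mean, because $m\in L^1(p)$. Hence there is a constant $C_1$ such that, a.s.\ for all large $n$, $K_i=0$ for $i<-n$ and $\sum_{i\le n}|K_i|\le C_1n$. At most $e^{C_2n}$ vectors $(K_{-n},\dots,K_n)$ satisfy this bound, and they determine $X_0$ up to $O(ne^{-Ln})$. For $L>C_2$, therefore, $X_0$ lies in a fixed Lebesgue-null set with positive probability.

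\section{Conclusion}\label{sec:concl}

In the rate model, the only obstacle to a density and to total variation ergodicity is that $X_0$ be a function of $Z_0$. For general cash flows we have not classified flat models with jumps, which can occur only when $E$ is not simply connected. Jumps of infinite variation, jumps in $D$, and mixing rates when $a$ takes negative values are also not treated.

\section{Dynamics for the Time-Reversed Process}\label{sec:dyn}

For $s\le t$ put
\[
\Psi_{s,t}(x):=D_s^{-1}\Big(D_tx+\int_{(s,t]}D_u\,dF_u\Big),\qquad X_s:=\lim_{t\to\infty}\Psi_{s,t}(0),
\]
so that $X_s=\Psi_{s,t}(X_t)$. By It\^o's formula,
\begin{equation}\label{eq:strat}
\begin{split}
-d\log D&=\tilde a(Z)\,dt+\theta(Z)\circ dZ+\eta(Z)\circ dB,\\
dA&=D\tilde f(Z)\,dt+(D\phi(Z))\circ dZ+(D\psi(Z))\circ dB+D\,dJ .
\end{split}
\end{equation}
Under $\PP$, set $\ze_t=Z_{-t}$ and $\hat B_t=B_{-t}$, and let $\hat N$ be the reflection of $N$ in time. By \cite{HP} and \cite[Proposition 7.1]{KR}, these have the law $\int\QQ^zp(z)\,dz$.

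\begin{prop}\label{prop:rev}
For each $t\ge0$, $\Phi_t=\Psi_{-t,0}$ a.s. With $\chi_t:=\Phi_t(X_0)$, the process $Y=(\ze,\chi)$ is a stationary mixing Markov process with kernel $P_t$ and marginal law $\pi$. The process $t\mapsto\Psi_{0,t}^{-1}(x)$ solves \eqref{eq:chi} with $(\ze,\hat B,v_0,\hat J)$ replaced by $(Z,B,-v_0,-J)$.
\end{prop}

\begin{proof}
Stratonovich integrals are limits of trapezoidal sums, so they change sign under time reversal. The first line of \eqref{eq:strat} therefore shows that $1/D_{-t}$ has logarithmic differential $-\tilde a(\ze)\,dt+\theta(\ze)\circ d\ze+\eta(\ze)\circ d\hat B$. Hence $1/D_{-t}=\Delta_t$. The second line then gives
\[
\Psi_{-t,0}(x)=\Delta_t\Big(x+\int_0^t\frac{\tilde f(\ze)}{\Delta}\,ds-\int_0^t\frac{\phi(\ze)}{\Delta}\circ d\ze-\int_0^t\frac{\psi(\ze)}{\Delta}\circ d\hat B+\int_0^t\frac{d\hat J}{\Delta}\Big),
\]
which solves \eqref{eq:chi}. Thus $Y_t=(Z_{-t},X_{-t})$ a.s., and $Y$ is stationary and mixing. It is Markov because $X_0$ is independent of $(\ze,\hat B,\hat N)$ given $Z_0$. The last claim is the product rule for $(x-A_t)/D_t$.
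\end{proof}

We call the last process the \emph{forward system}.

\begin{lem}\label{lem:disc}
Under $\PP$, both $D_t$ and $\Delta_t$ tend to zero in probability, and $T^{-1}\int_0^T1\wedge\Delta_t\,dt\to0$ a.s.
\end{lem}

\begin{proof}
The process $\Xi_t:=\sup_{u\ge t}|\Psi_{t,u}(0)|$ is stationary, and $D_t\Xi_t\to0$ a.s.\ by (A5). The events $\{\Xi_t=0\}$ increase with $t$ and have equal probabilities, so they are a.s.\ invariant. By ergodicity and (A5) they are null. Hence $D_t\to0$ in probability. The same holds for $\Delta_t$, which has the law of $D_t$.

Fix $\eps>0$. The process $\ell_s:=\sup\{t\ge0:D_{s+t}\Xi_{s+t}>\eps D_s\}$, with $\sup\emptyset=0$, is finite and stationary. If $\Delta_t\Xi_0>\eps$, then $\ell_{-t}\ge t$. By the ergodic theorem, the set of such $t$ has upper density at most $\PP[\ell_0\ge K]$ for every $K$. So it has density zero.
\end{proof}

We also need a standard consequence of Aronson's local lower bound for the transition density \cite{Ar}. That bound is of order $s^{-d/2}$ at distances up to $2\sqrt s$, locally uniformly for small $s$. It gives:
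\begin{enumerate}
\item[(O)] For each compact subset of $E$ there is $c_0>0$ with the following property for all small $s$. Two copies of $(\ze,\hat B)$, started over that set at distance at most $\sqrt s$, can be coupled to agree at time $s$ with probability at least $c_0$. The same holds for $(Z,B)$.
\end{enumerate}

\section{A Smoothing Estimate}\label{sec:smooth}

We add a clock variable $r$ and work with functions of $(z,r,x)\in E\times\R^2$. Let $\cH^\nu$ be the space $L^2(p(z)\,dz\,dr;H^\nu(\R))$, with norm $\|\cdot\|_\nu$, where the Sobolev regularity is in $x$ only. The norm of $L^2(\R^2)$ is $\|\cdot\|$.

\begin{prop}\label{prop:smooth}
Suppose that
\begin{equation}\label{eq:H}
\PP[v(Z_0,X_0)\ne0]>0\quad\text{for some }v\in\cV .
\end{equation}
Then there are weights $\Lambda_t(x)\ge0$, depending on the path of $(\ze,\Phi)$ on $[0,t]$ and continuous in $x$, with the following properties.
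\begin{enumerate}[(a)]
\item For each $z\in E_0$, $\int_0^\infty\EE^z[\sup_x\Lambda_t(x)]\,dt\le1$. Moreover, $\PP$-a.s., $\Lambda_t(\chi_0)>0$ for all large $t$.
\item Let $g\ge0$ be a Borel function in $\cH^0$. For a.e.\ $(z,r)$, the function
\[
x\mapsto\mathcal Sg(z,r,x):=\int_0^\infty\EE^z\big[\Lambda_t(x)\,g(\ze_t,r+t,\chi^x_t)\big]\,dt
\]
is continuous. If $g=0$ a.e., then it vanishes identically for a.e.\ $(z,r)$.
\end{enumerate}
\end{prop}

\subsection{Coupling paths of different durations}
Let $b$ be the It\^o drift of $\log\Delta$, which is $-a$ plus a continuous function. Put $V:=1+2|b|+4q$. For an affine function $v$ of $x$, write $|v|=|v(0)|+|v(1)|$. Set
\[
\omega_t:=\int_0^t\big(|a(\ze_s)-a(\ze_0)|+|f(\ze_s)-f(\ze_0)|\big)\,ds+\sum_{s\le t}|\hat J_s-\hat J_{s-}| .
\]
By Lebesgue's differentiation theorem, almost every path has at almost every time the property that the analogous quantity, started at that time, is $o(t)$. By stationarity, $\omega_t/t\to0$ $\PP$-a.s.\ as $t\downarrow0$. The same is true for $(Z,J)$.

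Call a relatively compact Borel set $G\subset E$ \emph{good} if $a$ and $f$ are bounded on $G$ and, for both systems, $\omega_t/t\to0$ in probability uniformly over starting points in $G$. By Egorov's theorem, there are good sets of $p$-measure arbitrarily close to one.

\begin{lem}\label{lem:loop}
Let $G$ be good, $v\in\cV$ and $\eps>0$. There are $c_1,C,\delta_0>0$ such that, for $z\in G$ and $\delta\le\delta_0$, two copies $(\ze,\Phi)$ and $(\ze',\Phi')$ of law $\QQ^z$ can be coupled so that, with probability at least $c_1$,
\begin{gather*}
\ze_{2\delta}=\ze'_\delta,\qquad\int_0^{2\delta}V(\ze_s)\,ds+\int_0^\delta V(\ze'_s)\,ds\le C\delta,\\
(\Phi'_\delta)^{-1}\circ\Phi_{2\delta}=\mathrm{id}+\delta\bar v\quad\text{with}\quad|\bar v-v(z,\cdot)|\le\eps .
\end{gather*}
The same holds for the forward system with $v=-v_0$.
\end{lem}

\begin{proof}
All $O$ and $o$ terms below are in probability, uniformly in $z\in G$. Coefficients without arguments are evaluated at $(z,x)$. Since everything is affine in $x$, it suffices to take $x\in\{0,1\}$. We may stop the processes when they leave a large compact set.

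For $s\le t$, \eqref{eq:chi} gives $\chi^x_s=x+h_iy^i_s+O(t)$. Hence $h_l(\ze_s,\chi^x_s)=h_l+(H_ih_l)y^i_s+O(t)$. Insert this in the It\^o form of \eqref{eq:chi} and use $\omega_t=o(t)$. With $\cA^{il}:=\frac12\int(y^i\,dy^l-y^l\,dy^i)$, we obtain
\begin{equation}\label{eq:taylor}
\Phi_t(x)=x+tv_0+h_iy^i_t+\tfrac12(H_ih_l)y^i_ty^l_t+\sum_{i<l}\kappa_{il}\cA^{il}_t+o(t).
\end{equation}
Write $v=v_0+\mathsf b^ih_i+\sum_{i<l}\mathsf A^{il}\kappa_{il}$, where $\mathsf b\in\{0\}\times\R^k$ and the antisymmetric matrix $\mathsf A$ are constant. Fix $\eps'>0$, and put $s=\lambda\delta$ with $\lambda\in(0,1/2)$ to be chosen.

First run the two copies independently, for times $2\delta-s$ and $\delta-s$. Consider the event
\[
|y_{2\delta-s}|,\ |y'_{\delta-s}|\le\sqrt s/3,\qquad|\cA_{2\delta-s}-\delta\mathsf A|\le\eps'\delta,\qquad|\cA'_{\delta-s}|\le\eps'\delta .
\]
Let $\delta\to0$, with $z$ converging in $\bar G$. Then $(\delta^{-1/2}y_{\delta t},\delta^{-1}\cA_{\delta t})$ converges in law to a non-degenerate Brownian motion together with its L\'evy area. For $t>0$ this pair has full support, by the support theorem. So the event has probability at least some $c_2(\lambda,\eps')>0$, for all small $\delta$ and all $z\in G$.

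On this event, $|y_{2\delta-s}-y'_{\delta-s}-\delta\mathsf b|\le\sqrt s$ for small $\delta$. By (O) and translation invariance of $\hat B$, we can continue both copies for time $s$ so that $y_{2\delta}=y'_\delta+\delta\mathsf b$ with conditional probability at least $c_0$. Both copies begin this second stage with $|y|\le\sqrt s$. Hence there is $L$, independent of $\lambda$, such that each of the two area increments exceeds $Ls$ with conditional probability at most $c_0/4$. Take $\lambda\le\eps'/L$, and add the Poisson measures independently.

With probability at least $c_0c_2/2$ we now have
\[
y_{2\delta}=y'_\delta+\delta\mathsf b,\qquad|\cA_{2\delta}-\cA'_\delta-\delta\mathsf A|\le4\eps'\delta .
\]
In particular $\ze_{2\delta}=\ze'_\delta$. Subtracting the expansions \eqref{eq:taylor} gives $|\Phi_{2\delta}-\Phi'_\delta-\delta v(z,\cdot)|\le C\eps'\delta+o(\delta)$, where $C$ depends only on $G$. Finally,
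\[
(\Phi'_\delta)^{-1}\circ\Phi_{2\delta}-\mathrm{id}=(\Phi_{2\delta}-\Phi'_\delta)/\Delta'_\delta,\qquad\Delta'_\delta=1+o(1),
\]
and $\int_0^tV(\ze_s)\,ds=tV(z)+o(t)$. Choose $\eps'$ small and then $\delta_0$ small. The proof for the forward system is the same.
\end{proof}

\subsection{Directional regularity of the resolvent}
Put $M_t:=\Delta_t^{1/2}\exp(-\int_0^tV(\ze_s)\,ds)$. Define random operators on $L^2(\R^2)$ by
\[
U_t\varphi(r,x):=M_t\,\varphi(r+t,\Phi_t(x)),
\]
so that $\|U_t\varphi\|\le e^{-t}\|\varphi\|$. Regard $g\in\cH^0$ as a map $z\mapsto g(z)\in L^2(\R^2)$, and set
\[
\cQ_tg(z):=\EE^z[U_tg(\ze_t)],\qquad\cR:=\int_0^\infty\cQ_t\,dt .
\]
Then $(\cQ_t)$ is a semigroup on $\cH^0$ with norms at most $e^{-t}$.

By the choice of $V$ and It\^o's formula, $\EE^z[M_t]\le e^{-t}$ and $\EE^z[\Delta_t^{\pm4}e^{-2\int_0^tV(\ze_s)ds}]\le e^{-2t}$. For $|\nu|\le2$, the norm of $U_t$ on $L^2(\R;H^\nu)$ is at most $e^{-\int_0^tV(\ze_s)ds}\max(\Delta_t^2,\Delta_t^{-2})$. By Cauchy--Schwarz, $\cR$ is bounded on $\cH^\nu$ for $|\nu|\le2$. By duality, so is its $\cH^0$-adjoint $\cR^*$. Proposition \ref{prop:rev}, stationarity and a change of variables give
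\begin{equation}\label{eq:adj}
\cQ_t^*g(z,r,x)=\EE\Big[D_t^{-1/2}e^{-\int_0^tV(Z_s)ds}\,g\big(Z_t,r-t,\Psi_{0,t}^{-1}(x)\big)\,\Big|\,Z_0=z\Big].
\end{equation}

For affine $v$ and small $\delta\ne0$, define
\begin{equation}\label{eq:N}
S_{\delta,v}(r,x):=(r+\delta,\ x+\delta v(x)),\qquad\mathcal N_\delta(\varphi,v):=\|\varphi\|+|\delta|^{-1/2}\|\varphi\circ S_{\delta,v}-\varphi\| .
\end{equation}

\begin{lem}\label{lem:dir}
Let $G$ be good, $v\in\cV$ and $\eps>0$. There is $C$ such that, for all small $\delta>0$ and all $g\in\cH^0$,
\[
\int_G\ \inf_{|\bar v-v(z,\cdot)|\le\eps}\mathcal N_\delta(\cR g(z),\bar v)^2\,p(z)\,dz\le C\|g\|_0^2 .
\]
The same holds with $(\cR,v,\delta)$ replaced by $(\cR^*,v_0,-\delta)$.
\end{lem}

\begin{proof}
Let $w=\cR g$ and $e_\delta(z):=\EE^z\|U_\delta w(\ze_\delta)-w(z)\|^2$. Since $U_\delta$ is a contraction and $w-\cQ_\delta w=\int_0^\delta\cQ_tg\,dt$,
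\begin{equation}\label{eq:energy}
\int_Ee_\delta\,p\le2\langle w-\cQ_\delta w,w\rangle\le2\delta\|g\|_0^2 .
\end{equation}
Fix $z\in G$ and use the coupling of Lemma \ref{lem:loop}. The event in that lemma contains an outcome for which $\varphi:=w(\ze_{2\delta})=w(\ze'_\delta)$ satisfies
\[
\|U_{2\delta}\varphi-w(z)\|^2+\|U'_\delta\varphi-w(z)\|^2\le2\big(e_{2\delta}(z)+e_\delta(z)\big)/c_1 .
\]
For this outcome, $U_{2\delta}\varphi=(M_{2\delta}/M'_\delta)\,(U'_\delta\varphi)\circ S_{\delta,\bar v}$ and $|M_{2\delta}/M'_\delta-1|\le C\delta$. Therefore
\[
\|w(z)\circ S_{\delta,\bar v}-w(z)\|^2\le C\big(e_{2\delta}(z)+e_\delta(z)+\delta^2\|w(z)\|^2\big).
\]
Integrate over $G$ and use \eqref{eq:energy}. By \eqref{eq:adj}, the same argument applied to the forward system gives the claim for $\cR^*$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:smooth}}
\emph{Step 1: two transversal directions.} Take $v$ as in \eqref{eq:H}. The law of $v(Y_\tau)$ does not depend on $\tau$, whereas $\Delta_\tau v_0(Y_0)\to0$ in probability by Lemma \ref{lem:disc}. So we may fix $\tau>0$ such that
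\[
v^*(x):=v(\ze_\tau,\Phi_\tau(x))/\Delta_\tau
\]
satisfies $\PP[v^*(\chi_0)\ne v_0(\ze_0,\chi_0)]>0$. By countable exhaustion, there are a good set $G$, a constant $L$, a bounded open interval $O$ and $\varsigma\in C_c^\infty(O;[0,1])$ such that the event
\[
\Gamma:=\big\{\ze_0,\ze_\tau\in G,\ \ \Delta_\tau+\Delta_\tau^{-1}+|C_\tau|\le L,\ \ |v^*(x)-v_0(\ze_0,x)|\ge1/L\text{ for all }x\in O\big\}
\]
satisfies $\EE[\ind_\Gamma\varsigma(\chi_0)]>0$. Define
\[
\cK g(z,r,x):=\varsigma(x)\,\EE^z[\ind_\Gamma\,g(\ze_\tau,r+\tau,\Phi_\tau(x))],\qquad\cT:=\cR\cK\cR .
\]
Both operators are bounded on $\cH^\nu$ for $0\le\nu\le2$.

\emph{Step 2: a gain of regularity.} Let $g,g'\in\cH^0$, and put $w=\cR g$ and $w'=\cR^*g'$. Then
\[
\langle\cT g,g'\rangle=\EE\Big[\ind_\Gamma\int_{\R^2}\varsigma\,\varphi\varphi'\Big],\qquad\varphi(r,x):=w(\ze_\tau,r+\tau,\Phi_\tau(x)),\qquad\varphi':=w'(\ze_0).
\]
For affine $\bar v$, put $\bar v^*=(\bar v\circ\Phi_\tau)/\Delta_\tau$. The map $(r,x)\mapsto(r+\tau,\Phi_\tau(x))$ conjugates $S_{\delta,\bar v^*}$ to $S_{\delta,\bar v}$. So $\mathcal N_\delta(\varphi,\bar v^*)\le L^{1/2}\mathcal N_\delta(w(\ze_\tau),\bar v)$ on $\Gamma$.

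Choose $\eps$ so small that, on $\Gamma$, the bounds $|\bar v-v(\ze_\tau,\cdot)|\le\eps$ and $|\bar v'-v_0(\ze_0,\cdot)|\le\eps$ imply that $\bar v^*$ and $\bar v'$ differ by at least $1/(2L)$ at every point of $O$. Let a subscript $s$ denote convolution with the centered Gaussian density of covariance $s\,\mathrm{Id}$ on $\R^2$. Apply Lemma \ref{lem:divcurl}, minimize over $\bar v$ and $\bar v'$, and use Cauchy--Schwarz and Lemma \ref{lem:dir}. For small $s$ this gives
\[
\EE\Big[\ind_\Gamma\Big|\frac d{ds}\int\varsigma\varphi_s\varphi'_s\Big|\Big]\le Cs^{-5/6}\|g\|_0\|g'\|_0 .
\]
Also $\|\varphi'_s\|\le Cs^{-1/2}\|\varphi'\|_{L^2(\R;H^{-1})}$, and $\cR^*$ is bounded on $\cH^{-1}$. Integrating the last display from $0$ to $s$, we get
\[
|\langle\cT g,g'\rangle|\le C\|g\|_0\big(s^{1/6}\|g'\|_0+s^{-1/2}\|g'\|_{-1}\big),\qquad0<s\le s_0 .
\]
Take $g'$ with $x$-frequencies in the $n$-th dyadic block, and $s=s_02^{-3n/2}$. The right side is then at most $C2^{-n/4}\|g\|_0\|g'\|_0$. Hence $\cT$ maps $\cH^0$ boundedly into $\cH^{1/5}$. Interpolating at the midpoint with $\cT:\cH^{2\nu}\to\cH^{2\nu}$ gives $\cT:\cH^\nu\to\cH^{\nu+1/10}$ for $0\le\nu\le1$. Thus
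\begin{equation}\label{eq:ten}
\|\cT^{10}g\|_1\le C\|g\|_0 .
\end{equation}

\emph{Step 3: the weights.} By the Markov property and Tonelli's theorem, $\cT^{10}$ has the form of $\mathcal S$. The weight $\Lambda_t(x)$ is an integral over the positions of ten ordered, disjoint intervals $[t_i,t_i+\tau]\subset[0,t]$. Its integrand is a strictly positive factor independent of $x$, multiplied by $\prod_i\varsigma(\chi^x_{t_i})\ind_{\Gamma_{t_i}}$. Here $\Gamma_t$ is the shift of $\Gamma$ by $t$.

Replacing $\varsigma$ by $1$ and using $\EE^z[M_t]\le e^{-t}$ gives the bound in (a). The weights are continuous in $x$ by dominated convergence. By the ergodic theorem, $\{t:\varsigma(\chi_t)\ind_{\Gamma_t}>0\}$ has infinite measure $\PP$-a.s. This proves (a).

If $g\ge0$ is lower semicontinuous, then so is $x\mapsto\mathcal Sg(z,r,x)$, by Fatou's lemma. Its supremum is then its essential supremum. So \eqref{eq:ten} and the embedding $H^1\subset L^\infty$ give
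\begin{equation}\label{eq:max}
\iint\sup_x\big(\mathcal Sg(z,r,x)\big)^2\,p(z)\,dz\,dr\le C\|g\|_0^2 .
\end{equation}
Every Borel $g\ge0$ has lower semicontinuous majorants with norms arbitrarily close to $\|g\|_0$. So \eqref{eq:max} holds for all Borel $g\ge0$, with an outer integral on the left. This proves the claim about null functions. For $g\in C_c$, the function $\mathcal Sg$ is continuous in $x$ by (a). For general $g$, approximate rapidly in $\cH^0$ by such functions. By \eqref{eq:max}, the images converge uniformly in $x$ for a.e.\ $(z,r)$. \qed

\section{Proofs of Theorems \ref{thm:law} and \ref{thm:main}}\label{sec:erg}

\subsection{Convergence in total variation}

\begin{prop}\label{prop:tv}
Under \eqref{eq:H}, $\pi$ has a density and \eqref{eq:tv} holds for all $z\in E_0$.
\end{prop}

\begin{proof}
\emph{Step 1: absolute continuity.} Fix $\xi=(z,x)\in E_0\times\R$. Let $\Lambda^{(r)}$ denote the weights of the path shifted by $r$, and put
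\[
\tilde\Lambda_t:=\int_0^{1\wedge t}\Lambda^{(r)}_{t-r}(\chi^x_r)\,dr .
\]
Let $H\subset E\times\R^2$ be a Borel null set. Since $\ze_r$ has a density for $r>0$, Proposition \ref{prop:smooth}(b) gives
\[
\int_0^\infty\EE^z\big[\tilde\Lambda_t\ind_H(\ze_t,t,\chi^x_t)\big]\,dt=\int_0^1\EE^z\big[\mathcal S\ind_H(\ze_r,r,\chi^x_r)\big]\,dr=0 .
\]
By disintegration, for a.e.\ $t$ the law of $(\ze_t,\chi^x_t)$ restricted to $\{\tilde\Lambda_t>0\}$ is absolutely continuous. So the mass $\mathsf s_t(\xi)$ of the singular part of $P_t(\xi,\cdot)$ is at most $\QQ^z[\tilde\Lambda_t=0]$ for a.e.\ $t$.

By Proposition \ref{prop:smooth}(a), stationarity and Fubini's theorem, this bound tends to zero in $\pi$-mean. Thus $\inf_t\int\mathsf s_t\,d\pi=0$. Since $\pi=\pi P_t$, the law $\pi$ has a density.

\emph{Step 2: $\beta(t)\to0$.} This implication is standard (compare \cite[Section 3]{Bra}), and we include the short proof. Choose $t$ with $\int\mathsf s_t\,d\pi<\eps$. The law of $(Y_0,Y_t)$ does not charge the set where the density of $\pi$ vanishes at the second coordinate. So its singular part with respect to $\pi\otimes\pi$ has mass less than $\eps$.

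Measure distances between kernels by the $\pi$-average of $\|\cdot\|_\TV$. Composition on either side with a $\pi$-preserving Markov kernel does not increase them. By martingale convergence, the conditional expectation $\Pi$ for some finite partition makes $\Pi P_t\Pi$ lie within $2\eps$ of $P_t$. Then $P_{2t+s}$ lies within $4\eps$ of $\Pi P_t(\Pi P_s\Pi)P_t\Pi$. By mixing, the finite matrix $\Pi P_s\Pi$ converges to the constant kernel $\pi$ as $s\to\infty$. Hence $\limsup\beta\le4\eps$.

\emph{Step 3: local uniformity.} Put $\rho_t(z,x):=\|P_t((z,x),\cdot)-\pi\|_\TV$. This is non-increasing in $t$ and lower semicontinuous in $x$, and
\begin{equation}\label{eq:sub}
\rho_{n+t}(z,x)\le\EE^z[\rho_n(\ze_t,\chi^x_t)] .
\end{equation}
By Step 2, $\rho_n\to0$ $\pi$-a.e. We claim that
\begin{equation}\label{eq:loc}
\bar\rho_n(z,x):=\sup_{|x'-x|<1/n}\rho_n(z,x')\longrightarrow0\qquad\pi\text{-a.e.}
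\end{equation}
For integers $n,L$, let $g_{n,L}(z,r,x):=\rho_n(z,x)\ind_{\{|r|\le L,\,|x|\le L\}}$. For a.e.\ $z$ there is $r\in[0,1]$ such that all the functions $\mathcal Sg_{n,L}(z,r,\cdot)$ are continuous. For $\pi$-a.e.\ $(z,x)$, stationarity and dominated convergence give $\mathcal Sg_{n,L}(z,r,x)\to0$ as $n\to\infty$. For $\pi$-a.e.\ $(z,x)$ we also have $\Lambda_t(x)>0$ for all large $t$, $\QQ^z$-a.s.

Fix such a point and $\eps>0$. Choose $t_0$ and $L\ge t_0+2$ with
\[
\int_{t_0}^{t_0+1}\QQ^z\big[\Lambda_t(x)>1/L,\ |\chi^x_t|<L\big]\,dt>1-\eps .
\]
By Fatou's lemma, this persists for $x'$ near $x$. Averaging \eqref{eq:sub} over $t\in[t_0,t_0+1]$ gives, for such $x'$,
\[
\rho_{n+t_0+1}(z,x')\le\eps+L\,\mathcal Sg_{n,L}(z,r,x') .
\]
For a large fixed $n$, the right side is below $2\eps$ in a neighborhood of $x$. This proves \eqref{eq:loc}.

\emph{Step 4: all starting points.} Under $\PP$ we have $|\chi^x_t-\chi_t|=\Delta_t|x-X_0|$. So \eqref{eq:sub} gives
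\[
\int_E\sup_{|x|<K}\rho_{n+t}(z,x)\,p(z)\,dz\le\int\bar\rho_n\,d\pi+\PP\big[\Delta_t(K+|X_0|)\ge1/n\big].
\]
Let $t\to\infty$ and then $n\to\infty$. By monotonicity, \eqref{eq:tv} holds for a.e.\ $z$ and all $K$. For arbitrary $z\in E_0$, use \eqref{eq:sub} with $t=1$. Since $\ze_1$ has a density and $\Phi_1$ maps bounded sets to bounded sets, dominated convergence gives \eqref{eq:tv}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:law}}
(i) Let $\nu_z$ be the law of $X_0$ given $Z_0=z$. Given the past up to time $1$, the law of $X_0$ is the image of $\nu_{Z_1}$ under the bijection $\Psi_{0,1}$. So if $\nu_{Z_0}$ is a point mass, then so is $\nu_{Z_1}$, a.s. Since the transition density is positive, $\nu_z$ is a point mass either for almost all $z$ or for almost no $z$.

In a non-degenerate model the second alternative holds. If \eqref{eq:H} failed, then for each $v\in\cV$ and a.e.\ $z$ the affine function $v(z,\cdot)$ would have two zeros, and the model would be flat. So \emph{regular models satisfy \eqref{eq:H}}, and Proposition \ref{prop:tv} applies.

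(ii) Suppose that $j=0$ and that $u$ satisfies \eqref{eq:deg}. Then $u(\ze)$ solves \eqref{eq:chi}, so
\begin{equation}\label{eq:graph}
\chi^x_t-u(\ze_t)=\Delta_t\big(x-u(\ze_0)\big).
\end{equation}
Take $x=X_0$. The left side is stationary and the right side tends to zero in probability. Hence $X_0=u(Z_0)$.

Conversely, let $X_0=u(Z_0)$ with $u$ Borel. Then $\pi$ has no density, so \eqref{eq:H} fails. Thus $v_0$ and the $h_i$ with $i>d$ vanish at $(z,u(z))$ for a.e.\ $z$. Given $(\ze,\hat B)$, the variable $\chi_1=u(\ze_1)$ is constant. It is also a constant plus the Poisson integral of $(\Delta_1/\Delta_s)j(\ze_s,e)$. The modulus of its characteristic function then shows that $j=0$ a.e.

It follows that $\chi_s=\Phi^0_s(\chi_0)$, where $\Phi^0$ is the flow of $d\chi=h(\ze,\chi)\circ d\ze$ and $h:=x\theta-\phi$. So for $z$ in a set $E'$ of full measure, $u(\ze_s)=\Phi^0_s(u(z))$ $\QQ^z$-a.s.\ for all rational $s>0$. Locally uniformly in $z$, in probability,
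\[
\Phi_s^0(x)=x+h(z,x)\cdot(\ze_s-z)+(1+|x|)\,O(s).
\]
Take nearby points $z\neq z'$ of $E'$ in a fixed compact set, and a rational $s$ between $|z-z'|^2$ and $2|z-z'|^2$. Couple as in (O). With positive probability the two paths end at a common point $z''$ with $|z''-z|\le C\sqrt s$, and
\[
\big|u(z)+h(z,u(z))\cdot(z''-z)-u(z')-h(z',u(z'))\cdot(z''-z')\big|\le Cs\big(1+|u(z)|+|u(z')|\big).
\]
This shows first that $u|_{E'}$ is locally bounded and locally Lipschitz. It then gives
\[
u(z')-u(z)=h(z,u(z))\cdot(z'-z)+O(|z'-z|^2).
\]
So $u|_{E'}$ extends to a differentiable function on $E$ with $\nabla u=u\theta-\phi$. This function is $C^3$ and satisfies \eqref{eq:deg}.

(iii) If the model is flat and $E$ is simply connected, then $\theta=\nabla\Theta$ and $D_t=e^{\Theta(Z_0)-\Theta(Z_t)}$. This contradicts Lemma \ref{lem:disc}. In a rate model $\tilde f=f$, which is not a.e.\ zero by (A5), so the model is not flat. Finally, a solution of $\nabla u=u\theta$ on the connected set $E$ vanishes everywhere or nowhere. The first case in \eqref{eq:deg} would give $f=0$ a.e. In the second, take $\Theta=\log|u|$. \qed

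\subsection{Proof of Theorem \ref{thm:main}}
(i) Apply the ergodic theorem to $Y$ and a countable convergence-determining family of bounded Lipschitz functions. The empirical laws of $Y$ converge weakly to $\pi$, $\PP$-a.s. Let $\Omega_0$ be the event that $\hat\pi^0_T\to\pi$ weakly and $T^{-1}\int_0^T1\wedge\Delta_t\,dt\to0$. Since $\chi^x_t-\chi^{x'}_t=\Delta_t(x-x')$, Lemma \ref{lem:disc} gives $\PP[\Omega_0]=1$. For the same reason, $\hat\pi^x_T\to\pi$ for all $x$ on $\Omega_0$, and $\Omega_0$ is shift invariant. As $\ze_1$ has a density, $\QQ^z[\Omega_0]=1$ for every $z\in E_0$.

(ii) Proposition \ref{prop:tv} gives \eqref{eq:tv}. By \eqref{eq:tv} and the Markov property, a shift-invariant event that is almost sure for $Y$ is almost sure from every starting point. This gives the claim for bounded $g$. It also reduces \eqref{eq:emp} to the stationary process.

Let $E^\circ$ be the set where $\theta,\eta,\phi,\psi$ all vanish. For $z\notin E^\circ$, some $h_i(z,\cdot)$ has at most one zero. Since $\pi$ has a density, the continuous quadratic variation of $\chi$ has positive derivative at a.e.\ $t$ with $\ze_t\notin E^\circ$. By the occupation times formula \cite[Section IV.7]{Pr}, these times contribute an absolutely continuous occupation measure.

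At a.e.\ point of $E^\circ$ the gradients of $\theta,\eta,\phi,\psi$ vanish too. Suppose that $\ze_0$ is such a point. Then a.s.\ $|\ze_t-\ze_0|=O(t^{2/5})$ as $t\downarrow0$, so $h_i(Y_t)=O(t^{4/5})$. The continuous martingale part of $\chi$ thus has quadratic variation $O(t^{13/5})$. By time change and the $2/5$-H\"older continuity of Brownian motion, it is $o(t)$. Also $\omega_t=o(t)$. By stationarity and Fubini's theorem, it follows that $\chi$ has right derivative $f(\ze_t)-a(\ze_t)\chi_t$ at a.e.\ $t$ with $\ze_t\in E^\circ$. This derivative is zero if $\ze_t\in I$. It is non-zero at a.e.\ other such $t$, because $\pi$ has a density.

The times with non-zero right derivative split into countably many sets on each of which $|\chi_t-\chi_s|\ge\eps|t-s|$ for some $\eps>0$. So they contribute an absolutely continuous occupation measure. The times in $[0,T]$ with zero right derivative form, for any $\eps>0$, an increasing union of sets on each of which $\chi$ is $\eps$-Lipschitz at short range. Their image has outer measure at most $\eps T$, and hence is null.

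Thus the empirical law of $\chi$ has a singular part, coming from the times when $\ze\in I$, whose mass tends to $\int_Ip$. The rest has a density. By the ergodic theorem in the Banach space $L^1(\R)$ \cite[Section 4.2]{Kr}, it converges in norm to $\pi((E\setminus I)\times\cdot)$. The measure $\pi(I\times\cdot)$ is absolutely continuous and has mass $\int_Ip$. This proves \eqref{eq:emp}.

(iii) In the degenerate case, \eqref{eq:graph} shows that $P_t((z,x),\cdot)$ gives no mass to the graph of $u$ if $x\ne u(z)$.

In the flat case, on each ball we have $\theta=\nabla\Theta$ and $e^{-\Theta}\phi=\nabla\Upsilon$ for some $\Theta,\Upsilon$. If $j=0$, then $e^{-\Theta(\ze)}\chi^x+\Upsilon(\ze)$ is constant while $\ze$ stays in the ball. So $(\ze,\chi^x)$ never leaves its leaf in the foliation defined by these level sets. At most one leaf carries $\pi$. Each leaf meets $\{z\}\times\R$ in a countable set, because the fundamental group of $E$ is countable. \qed

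\section{Proof of Theorem \ref{thm:rates}}\label{sec:rates}

Since $\beta_Z\le\beta$, we assume the stated decay of $\beta_Z$ and prove it for $\beta$. Both functions are monotone, so we work at integer times. Call a family of non-negative random variables \emph{light} if it has a uniformly bounded exponential moment in case (i), or is bounded in $L^{\alpha+1}$ in case (ii). We use the following fact.
\begin{enumerate}
\item[(S)] Let an adapted sequence have conditional laws, given the past, that form a light family. Then its sum up to a stopping time $n^*$ with geometric tail is light, with bounds depending only on the constants involved.
\end{enumerate}
In case (ii) this is Minkowski's inequality. In case (i) it is Cauchy--Schwarz on each event $\{n^*=n\}$, with a small enough exponent.

By \eqref{eq:tv}, $(Y_n)$ is an aperiodic positive Harris chain on $E_0\times\R$. Suppose that such a chain has a small set $\mathsf C$ of positive measure, from whose points the return times to $\mathsf C$ form a light family. Then $\beta(n)$ decays geometrically in case (i) \cite[Theorems 15.0.1 and 14.3.7]{MT}. In case (ii), $\sum n^{\alpha-1}\beta(n)<\infty$ by \cite{TT}, since Kac's formula shows that the hitting time of $\mathsf C$ under $\pi$ has a moment of order $\alpha$. It remains to construct $\mathsf C$.

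\emph{Step 1: a set for the factor.} Since $a\ge0$, $D$ is a supermartingale. By Lemma \ref{lem:disc}, $\EE[D_1^{1/2}\mid Z_0=z]<1$ on a set of positive measure. Take a closed ball $\mathsf B\subset E$ that meets this set in positive measure. For some $\eps_0>0$ and all $z\in\mathsf B$,
\[
\QQ^z[\ze_1\in\cdot\,]\ge\eps_0\,p(\cdot\cap\mathsf B).
\]
Nummelin splitting gives regenerations at which the next state is drawn from $p(\cdot\mid\mathsf B)$. The stationary sequence of regeneration indicators has mixing coefficients at most $\beta_Z(n-1)$.

The cycle length is light. In case (i) this is Kendall's theorem \cite[Theorem 15.1.1]{MT}, since the renewal sequence converges geometrically. In case (ii), let $\mathsf p_n$ be the stationary probability of no regeneration in $\{1,\dots,n\}$. Then $\mathsf p_n\to0$ and $\mathsf p_{3n}\le\mathsf p_n^2+\beta_Z(n)$. Hence $\sum_i3^{i\alpha}\mathsf p_{3^i}<\infty$, so $\sum n^{\alpha-1}\mathsf p_n<\infty$. By Kac's formula, the cycle length has a moment of order $\alpha+1$.

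By (S), the hitting time of any set of positive measure is light when starting from $p(\cdot\mid\mathsf B)$. Moreover, $\mathsf B$ is exhausted, up to a null set, by sets from which the first regeneration times form a light family. Together with Egorov's theorem, this gives a set $G\subset\mathsf B\cap E_0$ of positive measure, and $\eps>0$, such that:
\begin{itemize}
\item the return times of $(\ze_n)$ to $G$, from points of $G$, form a light family;
\item $\EE[D_1^{1/2}\mid Z_0=z]\le1-\eps$ for $z\in G$;
\item the convergence \eqref{eq:tv} is uniform in $z\in G$, for each $K$.
\end{itemize}
By the last property, from $G\times[-K,K]$ the chain reaches a given small set of positive measure at a fixed time, with probability bounded below. So $G\times[-K,K]$ is small.

\emph{Step 2: a Lyapunov function for the induced chain.} Let $\tau_n$ and $\tau_n^+$ be the successive return times to $G$ of $(\ze_i)$ and $(Z_i)$. Write $\EE_G=\EE[\,\cdot\mid Z_0\in G]$ and $p_G=p(\cdot\mid G)$. The induced shift preserves the conditioned measure. So, under it, $(\Delta_{\tau_n},C_{\tau_n})$ has the law of $(D_{\tau^+_n},A_{\tau^+_n})$. The supermartingale property gives
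\[
\EE_G\big[\Delta_{\tau_n}^{1/2}\big]\le(1-\eps)^n .
\]
We may assume $s\le1/2$; put $\nu=s/4$. We have $|A_{\tau_1^+}|\le\sup_{t\geq0}D_t\sum_{0\le i<\tau_1^+}|\Psi_{i,i+1}(0)|$. Kac's formula and Cauchy--Schwarz then give $\EE_G|C_{\tau_1}|^{2\nu}<\infty$. Thus, for $\lambda<1$ close to one,
\[
w(z):=\sum_{n\ge0}\lambda^{-n}\EE^z[\Delta_{\tau_n}^\nu]\in L^2(p_G),\qquad w_1(z):=\EE^z\big[w(\ze_{\tau_1})|C_{\tau_1}|^\nu\big]\in L^1(p_G).
\]
Note that $w\ge1$ and $\EE^z[w(\ze_{\tau_1})\Delta_{\tau_1}^\nu]\le\lambda w(z)$.

The kernel $\mathsf Q$ of $(\ze_{\tau_n})$ preserves $p_G$ and dominates $\eps_1p_G$ for some $\eps_1>0$. So $\bar{\mathsf Q}:=\mathsf Q-\eps_1p_G$ is a positive operator of norm $1-\eps_1$ on $L^1(p_G)$. Taking also $\lambda>1-\eps_1$, put $w_2:=\sum_{n\geq0}\lambda^{-n-1}\bar{\mathsf Q}^nw_1\in L^1(p_G)$. Then $\mathsf Qw_2+w_1=\lambda w_2+K_0$, where $K_0=\eps_1\int w_2\,dp_G$. Hence $\mathsf L(z,x):=w(z)|x|^\nu+w_2(z)$ satisfies
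\[
\EE^z\big[\mathsf L(\ze_{\tau_1},\chi^x_{\tau_1})\big]\le\lambda\mathsf L(z,x)+K_0 .
\]
For large $K$, the set $\mathsf C:=\{(z,x)\in G\times\R:\mathsf L\le K\}$ is small and has positive measure. By the drift inequality, the number of visits to $G$ needed to return to $\mathsf C$ has a geometric tail, uniformly on $\mathsf C$. By (S), the return times to $\mathsf C$ form a light family. This proves (i) and (ii).

\emph{Step 3: the central limit theorem.} We use Rio's theorem \cite{Ri98}; see also \cite[Chapter 8]{Ri}. It applies to a stationary sequence in a Polish space with summable $\beta$-mixing coefficients. It gives the functional central limit theorem for any bounded, image admissible Suslin class whose $L^2$ covering numbers are polynomial, uniformly over probability measures.

Apply it to the path segments $(Y_{n+t})_{t\in[0,1]}$, whose coefficients are summable by (ii). Take the jointly measurable class $\int_0^1\ind_{\{Y_t\le\xi\}}\,dt$, $\xi\in\R^{d+1}$. By Jensen's inequality, it inherits the uniform polynomial covering bound of the orthants. This proves (iii) for the stationary process. For a fixed starting point, discard the initial interval $[0,t]$. This changes the normalized process by $O(t/\sqrt T)$, and the remaining path is within $\rho_t(z,x)$ of stationarity in total variation. Let $T\to\infty$ and then $t\to\infty$. \qed

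\appendix
\section{A Technical Result}

Recall the notation \eqref{eq:N}. As before, $\varphi_s$ is the convolution of $\varphi\in L^2(\R^2)$ with the centered Gaussian density of covariance $s\,\mathrm{Id}$.

\begin{lem}\label{lem:divcurl}
Let $O$ be a bounded open interval, $\varsigma\in C_c^\infty(O)$ and $K\ge1$. There are $C,s_0>0$ with the following property. Let $v,v'$ be affine functions with $|v|,|v'|\le K$ and $|v(x)-v'(x)|\ge1/K$ for all $x\in O$. Then, for $\varphi,\varphi'\in L^2(\R^2)$, $0<s\le s_0$ and $\delta=s^{2/3}$,
\[
\Big|\frac d{ds}\int\varsigma(x)\,\varphi_s\varphi'_s\,dr\,dx\Big|\le Cs^{-5/6}\,\mathcal N_\delta(\varphi,v)\,\mathcal N_{-\delta}(\varphi',v') .
\]
\end{lem}

\begin{proof}
We use $\|\nabla\varphi_s\|\le Cs^{-1/2}\|\varphi\|$ and $\|\nabla^2\varphi_s\|\le Cs^{-1}\|\varphi\|$. Put $S=S_{\delta,v}$ and $\partial_v=\partial_r+v\partial_x$.

Since $S$ is affine, $(\varphi\circ S)_s=\tilde\varphi\circ S$, where $\tilde\varphi$ is $\varphi$ convolved with the Gaussian density dilated in $x$ by a factor $1+O(\delta)$. The two Gaussian densities are $O(\delta)$ apart in $L^1$. Therefore
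\[
\|\varphi_s\circ S-\varphi_s\|\le\|\varphi\circ S-\varphi\|+C\delta\|\varphi\| .
\]
By Taylor's formula, $\varphi_s\circ S-\varphi_s-\delta\,\partial_v\varphi_s$ has norm at most $C\delta^2s^{-1}\|\varphi\|$ in $L^2(\R\times O)$. Since $\delta^{-1/2}=\delta/s=s^{-1/3}$, we obtain
\begin{equation}\label{eq:dv}
\|\partial_v\varphi_s\|_{L^2(\R\times O)}\le Cs^{-1/3}\mathcal N_\delta(\varphi,v),\qquad\|\partial_{v'}\varphi'_s\|_{L^2(\R\times O)}\le Cs^{-1/3}\mathcal N_{-\delta}(\varphi',v'),
\end{equation}
the second bound being proved in the same way.

The heat equation gives
\[
\frac d{ds}\int\varsigma\varphi_s\varphi'_s=\frac12\int(\partial_x^2\varsigma)\varphi_s\varphi'_s-\int\varsigma\,\nabla\varphi_s\cdot\nabla\varphi'_s .
\]
The first term is at most $C\|\varphi\|\|\varphi'\|$. In the second, expand both gradients in the frame $(\partial_v,\partial_{v'})$. The coefficients are functions of $x$, bounded in $C^1(O)$. Three of the four resulting products contain $\partial_v\varphi_s$ or $\partial_{v'}\varphi'_s$. By \eqref{eq:dv}, they are bounded as required, with the factor $s^{-1/3}s^{-1/2}=s^{-5/6}$. The fourth product is
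\[
\partial_{v'}\varphi_s\,\partial_v\varphi'_s=\partial_v\varphi_s\,\partial_{v'}\varphi'_s+(v-v')\big(\partial_x(\varphi'_s\,\partial_r\varphi_s)-\partial_r(\varphi'_s\,\partial_x\varphi_s)\big).
\]
Its first term has just been estimated. Its second term is integrated against a $C^1_c$ function of $x$. After integration by parts, it contributes at most $Cs^{-1/2}\|\varphi\|\|\varphi'\|$.
\end{proof}

\end{document}
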